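\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\cF{\mathcal F}
\def\bh{\mathbf h}
\def\rk{\operatorname{rk}}
\def\codim{\operatorname{codim}}
\def\ov{\overline}
\def\txi{\tilde\xi}

\begin{document}

\title[A uniform formula for decomposition numbers]
{A uniform formula for the decomposition numbers of well-generated
complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{complex reflection groups, decomposition numbers, generalised
non-crossing partitions, cyclic sieving, Lyashko--Looijenga morphism}

\begin{abstract}
We prove a single formula for the number of minimal factorisations of a
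Coxeter element into factors of arbitrary prescribed types, valid for every
irreducible well-generated complex reflection group. It is a sum over the
flats of the reflection arrangement, and it involves only the orders and
Coxeter numbers of parabolic subgroups. This solves a problem left open by
Krattenthaler and M\"uller, and it supplies the uniform counterpart of the
Goulden--Jackson formula asked for by Douvropoulos. A second formula counts,
type by type, the generalised non-crossing partitions fixed by a power of
the rotation.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GJ}, Goulden and Jackson found a product formula for the number of
minimal factorisations of a long cycle into permutations of given cycle
types. Krattenthaler \cite{KrF,KrM} extended the question to finite real
reflection groups. His {\it decomposition numbers} count the minimal
factorisations of a Coxeter element whose factors have prescribed parabolic
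types (see Section~\ref{sec:prel}). They control the enumeration of
non-crossing partitions and of Armstrong's generalised non-crossing
partitions \cite{Arm}: rank numbers, numbers of chains with given ranks, and
the $M$-triangle are all linear combinations of them. For real groups they
are known, but only one group or family at a time. The exceptional types were
treated in \cite{KrF,KrM} with computer assistance, and types $B$ and $D$ by
Krattenthaler and M\"uller \cite{KMdec} with generating functions. The
answers show no common form.

Decomposition numbers also lie behind the two {\it cyclic sieving}
phenomena for generalised non-crossing partitions conjectured by Armstrong
\cite{Arm} and by Bessis and Reiner \cite{BR}. Krattenthaler and M\"uller
\cite{KMcsp} proved these for the exceptional groups by listing
rotation-invariant factorisations on a computer. For $E_8$ they had to sort
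the lists by type and combine them with decomposition numbers. In
\cite[Sec.~2]{KMcsp} they leave open the determination of the decomposition
numbers of well-generated complex reflection groups.

Apart from Frobenius' general character sum, formulae covering all groups at
once have been available only when nearly all factors are reflections. If all
of them are, the answer is $n!\,h^n/|W|$, where $n$ is the rank and $h$ the
Coxeter number of the group $W$ (see \cite{Bes,CD}). Ripoll \cite{Rip2}
allowed one factor of rank~$2$, and Douvropoulos \cite{Dou} one factor of
arbitrary type. In the introduction to \cite{Dou}, Douvropoulos raises the
problem of finding a uniform, geometric generalisation of the
Goulden--Jackson formula.

The purpose of this article is to solve both problems. We show that
$$
N_W(T_1,\dots,T_d)=\frac1{|W|}\sum_{Y}(-h)^{\dim Y}\,\bh_Y
\prod_{i=1}^d M_{T_i}(Y),
$$
where $Y$ runs through the flats of the reflection arrangement, $\bh_Y$ is a
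product of Coxeter numbers, and $M_T(Y)$ is a weighted count of the flats of
type $T$ containing $Y$ (Theorem~\ref{thm:I}). A formula of the same shape
counts rotation-invariant factorisations with prescribed types
(Theorem~\ref{thm:II}). Among the consequences are a uniform formula for
rank-selected chains of generalised non-crossing partitions, and the
decomposition numbers of the groups $G(e,e,n)$. The formulae are alternating
sums, not products. Our arguments use no case distinction, but they rest on
Bessis' trivialisation theorem \cite{Bes}, whose published proof for
non-real groups does.

The proof realises factorisations as zeroes of a polynomial vector field, and
compares two sums over these zeroes by means of the Euler--Jacobi formula.
Several ingredients have their origin elsewhere. Counting factorisations
through the Lyashko--Looijenga morphism follows \cite{LZ,Bes,Rip2,Dou}. Our
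vector fields are the powers of the Euler field from the theory of Frobenius
manifolds, and Lemma~\ref{lem:cot} is an infinitesimal form of the product
decomposition known there (see \cite{Her}). The sums over zeroes are
modelled on Bott's residue formula \cite{Bott}, and the idea of reaching
several simultaneous degenerations through a product of classes of single
ones comes from Kazarian's theory of multisingularities \cite{Kaz}.

Section~\ref{sec:prel} fixes the notation and states Bessis' theorem. The two
formulae are stated in Sections~\ref{sec:I} and \ref{sec:II}.
Sections~\ref{sec:aux1} and \ref{sec:aux2} contain the auxiliary results, on
vector fields and on sums over their zeroes respectively. The proofs are
completed in Section~\ref{sec:proof}, and Section~\ref{sec:cases} works out
some special cases.

\section{Preliminaries}\label{sec:prel}

Throughout, $W$ is an irreducible well-generated complex reflection group,
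acting unitarily on a space $V$ of dimension $n$. Its degrees are
$d_1\le\dots\le d_n$, and $h=d_n$ is its Coxeter number. Our general
reference is \cite{LT}. For a reflecting hyperplane $H$, let $\alpha_H$ be a
linear form with kernel $H$, and let $e_H$ be the order of the pointwise
stabiliser of $H$. A {\it flat\/} is an intersection of reflecting
hyperplanes. The set of flats, including $V$, is denoted by $\cF$.

Let $Y$ be a subspace or a point of $V$. We write $\ov Y$ for the smallest
flat containing $Y$, and $W_Y$ for the pointwise stabiliser of $Y$. Then
\begin{equation}\label{eq:comp}
W_Y=W_1\times\dots\times W_t,\qquad \ov Y^\perp=V_1\oplus\dots\oplus V_t,
\end{equation}
where $W_j$ is an irreducible well-generated reflection group on $V_j$
\cite[Sec.~2]{Bes}. Let $h_j$ be its Coxeter number, and let $L_Y$ be the
operator on $\ov Y^\perp$ which is multiplication by $h_j$ on $V_j$. (This is
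the Laplacian of $W_Y$ in the sense of \cite{CD}.) For an $L_Y$-stable
subspace $U$ we put
$$
\bh_Y(U)=\det\big(L_Y|_U\big),\qquad\text{and}\qquad
\bh_Y=\bh_Y\big(\ov Y^\perp\big)=\prod_{j=1}^t h_j^{\dim V_j}.
$$
If $Z$ is a flat containing $Y$, then $Z^\perp$ is spanned by lines $H^\perp$,
each of which lies in one of the $V_j$. So $Z^\perp$ is $L_Y$-stable.

A {\it type} is a $W$-orbit $T$ of flats. Its {\it rank} $\rk T$ is their
codimension. We define
\begin{equation}\label{eq:mark}
M_T(Y)=\sum_{Z\in T,\ Z\supseteq Y}\frac{|W_Z|}{\bh_Y(Z^\perp)} .
\end{equation}
This depends only on the type of $\ov Y$. Clearly,
\begin{equation}\label{eq:tri}
\text{if }\codim\ov Y\le\rk T,\text{ then }
M_T(Y)=\begin{cases}|W_Y|/\bh_Y&\text{if }\ov Y\in T,\\
0&\text{otherwise.}\end{cases}
\end{equation}

Fix a Coxeter element $c$, by which we mean a regular element for the
eigenvalue $e^{2\pi i/h}$. All these are conjugate. Let $\ell$ denote
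reflection length. A factorisation $c=w_1\cdots w_d$ is {\it minimal\/} if
$\ell(w_1)+\dots+\ell(w_d)=n$. The {\it type} of a factor $w_i$ is the orbit
of its fixed space, and it has rank $\ell(w_i)$. The {\it decomposition
number} $N_W(T_1,\dots,T_d)$ counts the minimal factorisations in which $w_i$
has type $T_i$ for all $i$. In \cite{KrF,KrM,KMdec,KMcsp}, types are
certain unions of our types. All formulae below are additive in each $T_i$,
so they remain true for unions of types of equal rank.

The set $NC^m(W)$ of {\it generalised non-crossing partitions} consists of
the tuples $(w_0;w_1,\dots,w_m)$ for which $c=w_0w_1\cdots w_m$ is minimal.
Such a tuple has rank $\ell(w_0)$. It is less than or equal to
$(u_0;u_1,\dots,u_m)$ if $\ell(w_i)=\ell(u_i)+\ell(u_i^{-1}w_i)$ for
$1\le i\le m$. The {\it rotation} $\phi$ of $NC^m(W)$ is given by
$$
\phi(w_0;w_1,\dots,w_m)=(*\,;cw_mc^{-1},w_1,\dots,w_{m-1}),
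$$
where the entry $*$ is determined by the product being $c$.

We next recall the geometry of the orbit space. Basic invariants
$f_1,\dots,f_n$ of degrees $d_1,\dots,d_n$ identify $V/W$ with $\C^n$. Let
$\pi:V\to V/W$ be the projection. The {\it type} of the point $\pi(v)$ is the
orbit of the flat $\ov v$. For $z\in V/W$ and $a\in\C$, let $z+a$ be the point
obtained by adding $a$ to the coordinate $f_n$. Up to a scalar, the
discriminant $\Delta=\prod_H\alpha_H^{e_H}$ is monic of degree $n$ in $f_n$
\cite[Theorem~2.4]{Bes}. In particular, $\sum_He_H=nh$. Let
$$
\Lambda(z)=\{u_1,\dots,u_n\}\in\C^n/S_n
$$
be the multiset of roots of $u\mapsto\Delta(z+u)$. This is the
{\it Lyashko--Looijenga morphism}. It satisfies $\Lambda(z+a)=\Lambda(z)-a$
and $\Lambda(\pi(tv))=t^h\Lambda(\pi(v))$.

Loops in $\C\setminus\Lambda(z)$ are based at a point far up the imaginary
axis. Let $\Gamma$ be the anticlockwise circle through this point with centre
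$0$. A {\it distinguished system} for distinct points $a_1,\dots,a_l$ consists
of simple anticlockwise loops $\gamma_i$ around $a_i$, disjoint away from the
base point, with $\gamma_1\cdots\gamma_l=\Gamma$ up to homotopy.

The following theorem is due to Bessis \cite[Secs.~5--7, in particular
Theorems~5.3 and 7.20]{Bes}. See also \cite{Rip1} and \cite{Dou}, where some
details of the proof are completed.

\begin{theorem}\label{thm:Bes}
{\em(1)} The morphism $\Lambda$ is finite, and it is unramified over the
multisets without repeated elements.

{\em(2)} The multiplicity of $a$ in $\Lambda(z)$ is the rank of the type of
$z+a$.

{\em(3)} There are homomorphisms $\rho_z:\pi_1(\C\setminus\Lambda(z))\to W$
with $\rho_z(\Gamma)=c$, such that $\rho_z(\gamma)$ stays constant when $z$
and a loop $\gamma$ avoiding $\Lambda(z)$ are deformed together. For a
distinguished system $\gamma_1,\dots,\gamma_l$ for $a_1,\dots,a_l$, the map
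$z\mapsto(\rho_z(\gamma_1),\dots,\rho_z(\gamma_l))$ is a bijection from the
points $z$ with $\Lambda(z)\subseteq\{a_1,\dots,a_l\}$ to the minimal
factorisations of $c$ into $l$ factors. The type of $\rho_z(\gamma_i)$ is the
type of $z+a_i$.
\end{theorem}

Inclusions of multisets in sets disregard multiplicities. Part~(3) is usually
stated for one particular distinguished system. Any other is obtained from it
by braid moves, which permute the minimal factorisations and preserve the
type attached to each $a_i$.

\section{Decomposition numbers I}\label{sec:I}

We can now state the first main result.

\begin{theorem}\label{thm:I}
Let $W$ be an irreducible well-generated complex reflection group of rank
$n$, and let $T_1,\dots,T_d$ be types whose ranks add up to $n$. Then
\begin{equation}\label{eq:I}
N_W(T_1,\dots,T_d)=\frac1{|W|}\sum_{Y\in\cF}(-h)^{\dim Y}\,\bh_Y
\prod_{i=1}^dM_{T_i}(Y).
\end{equation}
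\end{theorem}

\begin{remark}
The summand depends only on the type of $Y$. So one needs no more than the
numbers of flats of each type in $W$ and in its parabolic subgroups. For the
exceptional groups these can be read off from \cite[App.~C]{OT}. As a first
example, the dihedral group of order $2e$ has $h=e$ and $e$ reflecting lines,
and \eqref{eq:I} gives
$N(A_1,A_1)=\frac1{2e}\big(e\cdot(-e)\cdot2\cdot1^2+e^2\cdot2^2\big)=e$.
\end{remark}

Summation over types yields the numbers of chains with prescribed ranks. For
the classical real groups these were found type by type; see \cite{KMdec} and
the references there. Put
$$
M_Y(t)=\sum_{Z\in\cF,\ Z\supseteq Y}\frac{|W_Z|}{\bh_Y(Z^\perp)}\,t^{\codim Z},
$$
and let $[t^s]$ denote extraction of the coefficient of $t^s$.

\begin{corollary}
Let $s_0+s_1+\dots+s_l=n$ with $s_j\ge0$. The number of multichains
$x_1\le\dots\le x_l$ in $NC^m(W)$ in which $x_j$ has rank $s_0+\dots+s_{j-1}$
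equals
$$
\frac1{|W|}\sum_{Y\in\cF}(-h)^{\dim Y}\,\bh_Y\,\big([t^{s_0}]M_Y(t)\big)
\prod_{j=1}^l\big([t^{s_j}]M_Y(t)^m\big).
$$
\end{corollary}

\begin{proof}
For $1\le i\le m$, write the $i$-th entry of $x_j$ as
$w_{i,l}w_{i,l-1}\cdots w_{i,j}$, and let $w_0$ be the $0$-th entry of $x_1$.
This identifies multichains with the minimal factorisations
$c=w_0\prod_{i=1}^m(w_{i,l}\cdots w_{i,1})$. The rank conditions become
$\ell(w_0)=s_0$ and $\sum_i\ell(w_{i,j})=s_j$. Now sum \eqref{eq:I} over all
admissible types.
\end{proof}

\section{Decomposition numbers II}\label{sec:II}

We turn to rotation-invariant factorisations. Let $k$ be a positive integer
such that
\begin{equation}\label{eq:k}
\gcd(k,h)\text{ divides all degrees of }W,
\end{equation}
and put $b=k/\gcd(k,h)$. Let $d\ge1$ and $m=bd$, so that $k$ divides $mh$. If
$(w_0;w_1,\dots,w_m)$ is fixed by $\phi^{mh/k}$, then the types of
$w_1,\dots,w_m$ repeat with period $d$, because $\gcd(m,mh/k)=d$. We write
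$$N_W^{(k)}(T_0;T_1,\dots,T_d)$$ for the number of elements of $NC^m(W)$ fixed
by $\phi^{mh/k}$ in which $w_i$ has type $T_i$ for $0\le i\le d$.

Let $\zeta=e^{2\pi i/k}$, and let $E=\ker(g-\zeta)$ have maximal dimension
among the $\zeta$-eigenspaces of elements $g\in W$. Let $W(k)$ be the group
induced on $E$ by the setwise stabiliser of $E$. By theorems of Springer and
of Lehrer and Springer (see \cite[Ch.~11]{LT}), $W(k)$ is a reflection group
whose degrees are the $d_j$ divisible by $k$, and $\pi$ identifies $E/W(k)$
with the set of points of $V/W$ fixed by the scalar $\zeta$. Put
$\cF_E=\{Z\cap E:Z\in\cF\}$. For $F\in\cF_E$, let $W(k)_F$ be the pointwise
stabiliser of $F$ in $W(k)$.

\begin{theorem}\label{thm:II}
Suppose that \eqref{eq:k} holds and that
$\rk T_0+b(\rk T_1+\dots+\rk T_d)=n$. Then
\begin{equation}\label{eq:II}
N_W^{(k)}(T_0;T_1,\dots,T_d)=
\sum_{F\in\cF_E,\ \ov F\in T_0}\frac{|W(k)_F|}{|W(k)|}\;S_F(T_1,\dots,T_d),
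\end{equation}
where
\begin{equation}\label{eq:S}
S_F(T_1,\dots,T_d)=\sum_{Y\in\cF_E,\ Y\subseteq F}(-h)^{\dim Y}\,
\bh_Y(F\cap Y^\perp)\prod_{i=1}^dM_{T_i}(Y).
\end{equation}
\end{theorem}

That $F\cap Y^\perp$ is an $L_Y$-stable subspace of $\ov Y^\perp$ is part of
Lemma~\ref{lem:E} below.

\begin{remark}
(1) For $k=1$ we have $E=V$, and $\phi^{mh}$ is the identity. With
$T_0=\{V\}$ we obtain Theorem~\ref{thm:I}. For an arbitrary flat $Z\in T_0$
with setwise stabiliser $N(Z)$, we obtain the shorter expression
$$N_W(T_0,T_1,\dots,T_d)=S_Z(T_1,\dots,T_d)\big/[N(Z):W_Z].$$

(2) Condition \eqref{eq:k} costs nothing. Let $k$ be any divisor of $mh$, and
let $W'$ be the centraliser of $c^{h/\gcd(k,h)}$. This is an irreducible
well-generated group with Coxeter number $h$, and it satisfies \eqref{eq:k}.
The fixed points of $\phi^{mh/k}$ in $NC^m(W)$ and in $NC^m(W')$ are the same
(see \cite[Lemma~3.3]{BR} and \cite[Sec.~5]{KMcsp}). So Theorem~\ref{thm:II}
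counts them, with types taken in $W'$.

(3) The second cyclic action of \cite{BR,KMcsp}, on $NC^{m-1}(W)$, is the
restriction of $\phi$ to the elements of $NC^m(W)$ with $w_0=1$. It is covered
by the case $T_0=\{V\}$. Thus Theorem~\ref{thm:II} refines by type the fixed
point counts in both cyclic sieving phenomena.
\end{remark}

\section{Auxiliary results I}\label{sec:aux1}

In this section we construct vector fields which move each root
$u\in\Lambda(z)$ with a prescribed velocity $P(u)$, and we determine their
derivatives at their zeroes.

\begin{lemma}\label{lem:field}
For every polynomial $P\in\C[u]$ there is a unique polynomial vector field
$\xi_P$ on $V/W$ which $\Lambda$ maps to $\sum_jP(u_j)\,\partial/\partial u_j$.
If $P(0)=0$, then $\xi_P$ lifts to a unique $W$-invariant polynomial vector
field $\txi_P$ on $V$. Both depend linearly on $P$, and the following hold.
\begin{enumerate}
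\item $\xi_P(z)=0$ if and only if $P$ vanishes on $\Lambda(z)$. Moreover,
$\txi_P(v)=0$ if and only if $\xi_P(\pi(v))=0$.
\item The translation $z\mapsto z+a$ carries $\xi_P$ to $\xi_{P(u+a)}$.
\item For $s\ge1$, the components of $\txi_{u^s}$ are homogeneous of degree
$(s-1)h+1$.
\item For each $H$ there is a polynomial $g_H^P$ with
$\txi_P\,\alpha_H=g_H^P\alpha_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a finite morphism $\C^n\to\C^n$ which is unramified over the
complement of a hypersurface $D$. Every polynomial vector field tangent to $D$
lifts to a polynomial vector field. Indeed, near a general point above $D$ the
morphism reads $(x_1,\dots,x_n)\mapsto(x_1^e,x_2,\dots,x_n)$ with
$D=\{y_1=0\}$, and the fields $y_1\partial/\partial y_1$,
$\partial/\partial y_2,\dots,\partial/\partial y_n$ have regular lifts. So the
rational lift has no pole in codimension one.

The field $\sum_jP(u_j)\,\partial/\partial u_j$ descends to $\C^n/S_n$. It is
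tangent to the locus of repeated roots, since $u_i-u_j$ divides
$P(u_i)-P(u_j)$. By Theorem~\ref{thm:Bes}(1) it lifts to $V/W$. As $\Delta$ is
a constant multiple of $u_1\cdots u_n$, we have
$\xi_P\Delta=\Delta\sum_jP(u_j)/u_j$. So, if $P(0)=0$, then $\xi_P$ is tangent
to $\{\Delta=0\}$ and lifts to $V$.

Since $\Lambda$ and $\pi$ are finite, an integral curve is constant if and only
if its image is. This gives (1). Parts (2) and (3) follow from the uniqueness
of lifts. For (4), a $W$-invariant field is tangent to the fixed space of each
reflection.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $P(0)=0$, let $v$ be a zero of $\txi_P$, and decompose $W_v$ as in
\eqref{eq:comp}. The derivative $D\txi_P(v)$ preserves $\ov v$, and it acts on
$V_j$ as the scalar $P'(0)/h_j$. Furthermore, $g_H^P(v)=P'(0)/h_j$ if $H$ is a
reflecting hyperplane of $W_j$, and $g_H^P(v)=0$ if $v\notin H$.
\end{lemma}

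\begin{proof}
The derivative commutes with $W_v$. The $V_j$ are non-trivial, pairwise
non-isomorphic irreducible $W_v$-modules. Hence the derivative preserves
$\ov v$ and acts on $V_j$ as a scalar $\lambda_j$. If $v\notin H$, evaluating
Lemma~\ref{lem:field}(4) at $v$ gives $g^P_H(v)=0$. If $H$ belongs to $W_j$,
differentiating it at $v$ gives $g_H^P(v)=\lambda_j$.

To find $\lambda_j$, let $n_j=\dim V_j$, and let $\Delta_j=\prod\alpha_H^{e_H}$
be the discriminant of $W_j$. It has degree $n_jh_j$, so
\begin{equation}\label{eq:log1}
(\txi_P\Delta_j/\Delta_j)(v)=n_jh_j\lambda_j .
\end{equation}
Near $z=\pi(v)$, the space $V/W$ is isomorphic to $V/W_v$. Local coordinates
at $z$ are therefore given by affine coordinates on $\ov v$ centred at $v$,
together with the basic invariants of the $W_j$. In particular, $\Delta_j$ is
a holomorphic function near $z$, and $\Delta$ is a unit times
$\Delta_1\cdots\Delta_t$.

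The basic invariants of $W_j$ have degree at most $h_j$. So $\Delta_j$
vanishes at $z$ to order at least $n_j$, and the same holds for
$u\mapsto\Delta_j(z+u)$ at $u=0$. By Theorem~\ref{thm:Bes}(2) these orders add
up to $\sum_jn_j$. Hence each of them is exactly $n_j$. By the Weierstrass
preparation theorem, for $z'$ near $z$ we have
$$\Delta_j(z')=\eta(z')\prod_{i\in I_j}u_i(z'),$$
where $\eta$ is a holomorphic unit and the $u_i(z')$, $i\in I_j$, are $n_j$
elements of $\Lambda(z')$ close to $0$. Where the roots are distinct we have
$\xi_Pu_i=P(u_i)$, and therefore
$$
\xi_P\Delta_j/\Delta_j=\xi_P\eta/\eta+\sum_{i\in I_j}P(u_i)/u_i .
$$
Let $z'$ tend to $z$. As $\xi_P(z)=0$, the right-hand side tends to
$n_jP'(0)$. Comparison with \eqref{eq:log1} finishes the proof.
\end{proof}

Let $z\in V/W$ and $a\in\C$, and choose $v_a\in V$ with $\pi(v_a)=z+a$. The
differentials of the basic invariants of $W_{v_a}$ span a subspace of the
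cotangent space at $z+a$, namely the conormal space of the smooth germ
$\pi(\ov{v_a},v_a)$. Translating it back to $z$, we obtain a subspace
$C_a\subseteq T_z^*(V/W)$. It does not depend on the choice of $v_a$. By
Theorem~\ref{thm:Bes}(2), its dimension is the multiplicity of $a$ in
$\Lambda(z)$.

\begin{lemma}\label{lem:cot}
We have $T_z^*(V/W)=\bigoplus_aC_a$. If $P$ vanishes on $\Lambda(z)$, then the
transpose of $D\xi_P(z)$ preserves each $C_a$, and its determinant on $C_a$ is
$$P'(a)^{\dim C_a}\,|W_{v_a}|/\bh_{v_a}.$$
\end{lemma}

\begin{proof}
We first study the action on $C_a$, for $a\in\Lambda(z)$. By
Lemma~\ref{lem:field}(2) we may assume $a=0$. Put $v=v_0$, and let $f$ be a
basic invariant of $W_j$, of degree $\delta\ge2$. By Lemma~\ref{lem:normal},
$$\txi_Pf-\frac{\delta P'(0)}{h_j}\,f$$
is $W_v$-invariant and vanishes at $v$ to order greater than $\delta$. In the
local coordinates at $z$ used above, its linear part therefore involves only
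basic invariants of degree greater than $\delta$. So the action preserves
$C_a$ and is triangular on it. Its eigenvalues are the numbers
$\delta P'(a)/h_j$, where $\delta$ runs through the degrees of $W_j$ and $j$
through the components. Their product is as claimed.

Now fix $a\in\Lambda(z)$. Choose $P$ vanishing on $\Lambda(z)$, with $P'(a)=1$
and with $P'(a')=0$ for all other $a'\in\Lambda(z)$. The action is invertible
on $C_a$ and nilpotent on the sum of the other $C_{a'}$. Hence the sum of the
$C_a$ is direct. Its dimension is $n$.
\end{proof}

From now on, $k$, $b$, $d$, $m=bd$ and $E$ are as in Section~\ref{sec:II}, and
\begin{equation}\label{eq:P}
P(u)=u^{m+1}-u,\qquad \txi=\txi_P .
\end{equation}
Let $a_1,\dots,a_m$ be the $m$-th roots of unity, in clockwise order starting
after the positive imaginary axis. Then $P'(0)=-1$ and $P'(a_i)=m$. The points
$a_1,\dots,a_d$ represent the orbits of the $b$-th roots of unity on
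$\{a_1,\dots,a_m\}$. If $\txi$ is tangent to a subspace $F$ and vanishes at
$v\in F$, we write $J_F(v)=\det\big(D\txi(v)|_F\big)$.

\begin{lemma}\label{lem:E}
The field $\txi$ is tangent to every $F\in\cF_E$. Let $v\in F$, and put
$Y=\ov v\cap E$ and $z=\pi(v)$, so that $Y\subseteq F$ and $\ov Y=\ov v$.
\begin{enumerate}
\item The multiset $\Lambda(z)$ is invariant under the $b$-th roots of unity,
and $\dim\ov v=b\dim Y$.
\item The space $F\cap Y^\perp$ equals $F\cap\ov v^\perp$ and is $L_Y$-stable.
\item If $\txi(v)=0$, then $\dim Y=\sum_{i=1}^d\codim\ov{v_{a_i}}$, and
\begin{equation}\label{eq:J}
J_Y(v)=\prod_{i=1}^d m^{\codim\ov{v_{a_i}}}\,
\frac{|W_{v_{a_i}}|}{\bh_{v_{a_i}}},\qquad
J_F(v)=\frac{(-1)^{\dim F-\dim Y}}{\bh_Y(F\cap Y^\perp)}\,J_Y(v).
\end{equation}
In particular, all zeroes of $\txi$ on $F$ are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism of $V/W$ induced by the scalar $\zeta$. By
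\eqref{eq:k}, $\sigma^b$ is the identity. The number $\zeta^h$ is a primitive
$b$-th root of unity, and $\sigma(z'+a)=\sigma(z')+\zeta^ha$ for all $z'$. The
unitary map $\tau=\zeta g^{-1}$ normalises $W$, has fixed space $E$, and
satisfies $\pi\tau=\sigma\pi$. Since $k$ divides $mh$,
Lemma~\ref{lem:field}(3) shows that $\txi$ is $\tau$-invariant and that $\xi_P$
is $\sigma$-invariant. So $\txi$ is tangent to $E$. It is also tangent to every
flat, and hence to $F$.

(1) We have $\sigma(z)=z$, which gives the first claim. The projection $\pi$
maps the germ $(\ov v,v)$ isomorphically onto a germ with conormal space $C_0$.
By Lemma~\ref{lem:cot},
$$\ov v^{\,*}\cong T_z^*(V/W)/C_0\cong\bigoplus_{a\ne0}C_a ,$$
and the action of $\tau$ on the left corresponds to that of $\sigma$ on the
right. The latter permutes the summands in cycles of length $b$, and
$\sigma^b=1$. Now $Y$ is the fixed space of $\tau$ in $\ov v$. Consequently,
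\begin{equation}\label{eq:Ydual}
Y^*\cong\bigoplus_aC_a,
\end{equation}
where $a$ runs through representatives of the orbits of the $b$-th roots of
unity on $\C\setminus\{0\}$. This gives the dimension formula.

(2) As $\tau$ fixes $v$, it normalises $W_v$. So it preserves $\ov v$ and
$\ov v^\perp$, and it commutes with $L_v=L_Y$. Hence
$E=Y\oplus(E\cap\ov v^\perp)$, and the second summand is $L_Y$-stable.
Likewise $\ov F=\ov v\oplus(\ov F\cap\ov v^\perp)$, with $L_Y$-stable second
summand. Intersecting, we get $F=Y\oplus(F\cap\ov v^\perp)$, and the claim
follows.

(3) By Lemma~\ref{lem:field}(1), $\Lambda(z)\subseteq\{0,a_1,\dots,a_m\}$. So
we may use $a_1,\dots,a_d$ as representatives in \eqref{eq:Ydual}. This
isomorphism respects the derivatives of the vector fields, since these commute
with $\tau$ and $\sigma$. Lemma~\ref{lem:cot} now gives $\dim Y$ and $J_Y(v)$.
On $F\cap\ov v^\perp$ the derivative is $-L_Y^{-1}$ by Lemma~\ref{lem:normal}.
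This gives $J_F(v)$.
\end{proof}

\section{Auxiliary results II}\label{sec:aux2}

We keep the notation \eqref{eq:P}. For $F\in\cF_E$ and a polynomial $\Phi$ on
$F$, put
$$
\langle\Phi\rangle_F=\sum_{v\in F,\ \txi(v)=0}\frac{\Phi(v)}{J_F(v)} .
$$
We write $F^\circ=\{v\in F:\ov v\cap E=F\}$. The sets $Y^\circ$, for
$Y\in\cF_E$ with $Y\subseteq F$, form a partition of $F$.

\begin{lemma}\label{lem:EJ}
If $\deg\Phi\le mh\dim F$, then $\langle\Phi\rangle_F$ depends only on the
homogeneous part of $\Phi$ of degree $mh\dim F$.
\end{lemma}

\begin{proof}
We may assume $s=\dim F\ge1$. The restriction of $\txi$ to $F$ consists of $s$
polynomials of degree $mh+1$, whose common zeroes are simple. Their leading
forms are the components of $\txi_{u^{m+1}}$. By Lemma~\ref{lem:field}(1) and
Theorem~\ref{thm:Bes}(2), these vanish simultaneously only at the origin. In
this situation the Euler--Jacobi formula \cite[Ch.~5, Sec.~2]{GH} states that
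$\sum_v\Phi(v)/J_F(v)=0$ whenever $\deg\Phi<s(mh+1)-s$.
\end{proof}

\begin{lemma}\label{lem:open}
For every $Y\in\cF_E$ we have
$$\sum_{v\in Y^\circ,\ \txi(v)=0}\frac1{J_Y(v)}=h^{\dim Y}.$$
\end{lemma}

\begin{proof}
Let $s=\dim Y$ and $v\in Y$. By Theorem~\ref{thm:Bes}(2) and
Lemma~\ref{lem:E}(1), the multiplicity of $0$ in $\Lambda(\pi(v))$ is
$n-b\dim(\ov v\cap E)$. This is at least $n-bs$, with equality exactly when
$v\in Y^\circ$. Thus, up to a constant factor,
$$\Delta(\pi(v)+u)=u^{n-bs}\prod_{j=1}^s\big(u^b-x_j(v)\big),$$
and $v\in Y^\circ$ if and only if all $x_j(v)$ are non-zero. The $i$-th
elementary symmetric function of the $x_j$ is a homogeneous polynomial on $Y$
of degree $ibh$. Hence
$$\Phi=\prod_{j=1}^sx_j^d\qquad\text{and}\qquad\Phi'=\prod_{j=1}^s(1-x_j^d)$$
are polynomials of degree at most $smh$, and $\Phi$ and $(-1)^s\Phi'$ have the
same part of degree $smh$. By Lemma~\ref{lem:EJ},
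$\langle\Phi\rangle_Y=(-1)^s\langle\Phi'\rangle_Y$.

At a zero of $\txi$, each $x_j^d$ is $0$ or $1$. So $\langle\Phi\rangle_Y$ is
the sum to be computed. On the other hand, $\Phi'$ vanishes at a zero of $\txi$
unless all $x_j$ are $0$, that is, unless $v=0$. At the origin we have
$\Phi'=1$, and $J_Y(0)=(-1/h)^s$ by Lemma~\ref{lem:normal}. Hence
$\langle\Phi'\rangle_Y=(-h)^s$.
\end{proof}

The next lemma produces polynomials which detect the type at a given root of
$P$. The point is that their leading forms do not depend on that root.

\begin{lemma}\label{lem:G}
Let $T$ be a type of rank $r$. For each root $a$ of $P$ there is a polynomial
$G_{T,a}$ on $V$, of degree at most $rmh$, with the following properties.
\begin{enumerate}
\item The part of $G_{T,a}$ of degree $rmh$ is independent of $a$.
\item If $\txi(v)=0$ and $\pi(v_a)=\pi(v)+a$, then
$G_{T,a}(v)=P'(a)^rM_T(v_a)$.
\end{enumerate}
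\end{lemma}

\begin{proof}
Choose $Z\in T$ and reflecting hyperplanes $H_1,\dots,H_r$ with intersection
$Z$. For a polynomial $Q$ with $Q(0)=0$, put
$$
G^Q=\frac{|W_Z|\,|T|}{|W|}\sum_{w\in W}\prod_{i=1}^rg^Q_{wH_i}.
$$
This is $W$-invariant, so it is a polynomial on $V/W$. If $Q$ is monic of
degree $m+1$, then by Lemma~\ref{lem:field}(3) it has degree at most $rmh$ on
$V$, and its part of degree $rmh$ is $G^{u^{m+1}}$. Define
$$G_{T,a}(v)=G^{P(u+a)}\big(\pi(v)+a\big).$$
Replacing $f_n$ by $f_n+a$ does not change the part of top degree. This
proves (1).

If $\txi(v)=0$, then $v_a$ is a zero of $\txi_{P(u+a)}$, by
Lemma~\ref{lem:field}(1). We apply Lemma~\ref{lem:normal} there. The term of
$w$ vanishes unless $v_a\in wZ$. In that case it equals
$P'(a)^r/\bh_{v_a}\big((wZ)^\perp\big)$, because the normals of the $wH_i$ form
a basis of $(wZ)^\perp$ consisting of eigenvectors of $L_{v_a}$. Each flat in
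$T$ occurs as $wZ$ for $|W|/|T|$ elements $w$. Comparison with \eqref{eq:mark}
gives (2).
\end{proof}

\begin{proposition}\label{prop:count}
Let $F\in\cF_E$, let $T_i$ be a type of rank $r_i$ for $1\le i\le d$, and put
$r=r_1+\dots+r_d$.
\begin{enumerate}
\item If $r=\dim F$, then $S_F(T_1,\dots,T_d)$ is the number of zeroes
$v\in F^\circ$ of $\txi$ such that $\pi(v)+a_i$ has type $T_i$ for
$1\le i\le d$.
\item If $r<\dim F$, then $S_F(T_1,\dots,T_d)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the polynomials
$$\Phi=\prod_{i=1}^dG_{T_i,a_i}\qquad\text{and}\qquad
\Phi_0=\prod_{i=1}^dG_{T_i,0}.$$
They have degree at most $rmh$, and the same part of degree $rmh$.

We first compute $\langle\Phi_0\rangle_F$. At a zero $v\in Y^\circ$,
Lemma~\ref{lem:G} gives $\Phi_0(v)=(-1)^r\prod_iM_{T_i}(Y)$. By \eqref{eq:J}
and Lemma~\ref{lem:open},
\begin{align*}
\langle\Phi_0\rangle_F
&=\sum_{Y\subseteq F}(-1)^{r+\dim F-\dim Y}\,\bh_Y(F\cap Y^\perp)
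\prod_{i=1}^dM_{T_i}(Y)\sum_{v\in Y^\circ,\ \txi(v)=0}\frac1{J_Y(v)}\\
&=(-1)^{r+\dim F}\,S_F(T_1,\dots,T_d).
\end{align*}
If $r<\dim F$, the left-hand side vanishes by Lemma~\ref{lem:EJ}. This
proves (2).

Now let $r=\dim F$. Then
$S_F(T_1,\dots,T_d)=\langle\Phi_0\rangle_F=\langle\Phi\rangle_F$, again by
Lemma~\ref{lem:EJ}. Let $v\in F$ be a zero of $\txi$, and put $Y=\ov v\cap E$.
We have
$$\Phi(v)=\prod_{i=1}^dm^{r_i}M_{T_i}(v_{a_i}).$$
If this is non-zero, then $\codim\ov{v_{a_i}}\ge r_i$ for all $i$, by
\eqref{eq:tri}. But, by Lemma~\ref{lem:E}(3),
$$\sum_{i=1}^d\codim\ov{v_{a_i}}=\dim Y\le\dim F=\sum_{i=1}^dr_i .$$
So equality holds throughout. Hence $v\in F^\circ$, and $\ov{v_{a_i}}\in T_i$
for all $i$ by \eqref{eq:tri}. Conversely, for every zero $v$ with these
properties, \eqref{eq:tri} and \eqref{eq:J} give $\Phi(v)=J_F(v)$. Thus each
such zero contributes $1$ to $\langle\Phi\rangle_F$, and all other zeroes
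contribute $0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:I} and \ref{thm:II}}\label{sec:proof}

It remains to match the rotation $\phi$ with multiplication by a scalar. The
following lemma is in essence contained in \cite[Sec.~11]{Bes}.

\begin{lemma}\label{lem:phi}
There is a bijection $z\mapsto(w_0;w_1,\dots,w_m)$ from the zeroes of $\xi_P$ to
$NC^m(W)$ such that $w_0$ has the type of $z$, and $w_j$ has the type of $z+a_j$
for $1\le j\le m$. It carries the action of the scalar $e^{-2\pi i/mh}$ to
$\phi$.
\end{lemma}

\begin{proof}
The zeroes of $\xi_P$ are the points $z$ with
$\Lambda(z)\subseteq\{0,a_1,\dots,a_m\}$. Let $\theta\in(0,2\pi/m]$ be the
clockwise angle from the positive imaginary axis to $a_1$. For
$j\in\mathbb Z$, let $\gamma_j$ be the loop which follows $\Gamma$ clockwise
through the angle $\theta+2\pi(j-1)/m$, runs radially inwards to the root of
unity in that direction, encircles it anticlockwise, and returns the same way.
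Then $\gamma_0=\Gamma\gamma_m\Gamma^{-1}$. Let $\gamma_*$ be a loop around $0$
whose tail passes between those of $\gamma_0$ and $\gamma_1$. Up to homotopy,
$\gamma_*,\gamma_1,\dots,\gamma_m$ is a distinguished system. By
Theorem~\ref{thm:Bes}(3), setting $w_0=\rho_z(\gamma_*)$ and
$w_j=\rho_z(\gamma_j)$ gives a bijection with the stated types.

Multiply $z$ by the scalar $e^{-2\pi it/mh}$, for $0\le t\le1$. This turns
$\Lambda(z)$ clockwise through the angle $2\pi/m$, and it deforms $\gamma_j$
into $\gamma_{j+1}$. So the new $w_{j+1}$ is the old $w_j$ for $1\le j<m$, and
the new $w_1$ is $\rho_z(\gamma_0)=cw_mc^{-1}$. This is the map $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
By Lemma~\ref{lem:phi}, the fixed points of $\phi^{mh/k}$ correspond to the
zeroes of $\xi_P$ fixed by the scalar $\zeta$. These are the $W(k)$-orbits of
zeroes of $\txi$ in $E$. Such a zero $v$ lies in $F^\circ$ for exactly one
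$F\in\cF_E$, and then $\ov F=\ov v$. So $w_0$ has type $T_0$ if and only if
$\ov F\in T_0$. In that case, Lemma~\ref{lem:E}(1) gives
$$\dim F=(n-\rk T_0)/b=\rk T_1+\dots+\rk T_d .$$
By Proposition~\ref{prop:count}(1), the set $F^\circ$ contains exactly
$S_F(T_1,\dots,T_d)$ zeroes for which $w_1,\dots,w_d$ have the required types.

An element of $W$ which fixes $v$ fixes $\ov v$ pointwise, and hence $F$. So the
stabiliser of $v$ in $W(k)$ is $W(k)_F$. Counting each $v$ with the weight
$|W(k)_F|/|W(k)|$, we count each orbit once. This is \eqref{eq:II}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Take $k=1$ and $T_0=\{V\}$ in Theorem~\ref{thm:II}. Then $b=1$, $E=V$ and
$W(k)=W$. The only term in \eqref{eq:II} is that of $F=V$, and
$\bh_Y(V\cap Y^\perp)=\bh_Y$.
\end{proof}

\section{Special cases}\label{sec:cases}

\subsection*{\sc Reflections}
Let $\mathcal A$ be the union of all types of rank $1$, and let $F\in\cF_E$ have
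dimension $s\ge1$. Applying the relation $\sum_He_H=nh$ to the components of
$W_Y$, we find $M_{\mathcal A}(Y)=\codim\ov Y=n-b\dim Y$. Let $c_j$ be the sum of
$(-h)^j\,\bh_Y(F\cap Y^\perp)$ over the $Y\in\cF_E$ of dimension $j$ contained in
$F$. Proposition~\ref{prop:count}(2) says that $\sum_jc_j(n-bj)^l=0$ for
$0\le l<s$. Since $c_s=(-h)^s$, this forces $c_j=(-1)^j\binom sjh^s$. Therefore,
with $s$ arguments,
\begin{equation}\label{eq:refl}
S_F(\mathcal A,\dots,\mathcal A)=(bh)^s\,s!\,.
\end{equation}
For $k=1$ we recover Douvropoulos' formula $h^ss!/[N(Z):W_Z]$ from \cite{Dou}.

\subsection*{\sc Case $G(e,e,n)$}
Let $e\ge2$ and $n\ge3$. A flat is described by a {\it zero block} of $j\ne1$
vanishing coordinates, and a partition of the remaining coordinates into
blocks. In each of these blocks the coordinates agree up to specified $e$-th
roots of unity. The {\it combinatorial type} of the flat consists of $j$ and the
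multiset of the sizes of the other blocks. It makes sense independently of $e$.
The decomposition numbers of $D_n=G(2,2,n)$ for combinatorial types are given in
\cite{KMdec}.

\begin{corollary}
Let $T_1,\dots,T_d$ be combinatorial types whose ranks add up to $n$, and suppose
that exactly $\delta$ of them have a non-empty zero block. Then
$$N_{G(e,e,n)}(T_1,\dots,T_d)=(e/2)^{1-\delta}\,N_{D_n}(T_1,\dots,T_d).$$
\end{corollary}

\begin{proof}
We follow the powers of $e$ in \eqref{eq:I}, ignoring factors independent of
$e$. The group has order $e^{n-1}n!$ and Coxeter number $e(n-1)$. Fix the
combinatorial type of $Y$, with a zero block of size $j$ and $l$ further blocks.
The number of such flats contributes $e^{n-j-l}$, the factor $(-h)^{\dim Y}$
contributes $e^l$, and $\bh_Y$ contributes $e^j$. After division by $|W|$, a
factor $e$ remains.

A flat $Z\supseteq Y$ splits the zero block of $Y$ into a zero block of size $j'$
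and $l'$ further blocks. It also refines the other blocks of $Y$, which involves
no power of $e$. For a given set partition there are $e^{j-j'-l'}$ choices of
roots of unity. The factor $\bh_Y(Z^\perp)$ contributes $e^{j-l'}$. The order
$|W_Z|$ contributes $e^{j'-1}$ if $j'>0$, and $1$ otherwise. So $M_{T_i}(Y)$ is
proportional to $e^{-1}$ if $T_i$ has a non-empty zero block, and is independent
of $e$ if it has not. Hence \eqref{eq:I} is proportional to $e^{1-\delta}$.
\end{proof}

\subsection*{\sc Case $G_{29}$}
Here $n=4$, $h=20$ and $|W|=7680$. The only decomposition numbers not covered by
\eqref{eq:refl} are those with two factors of rank $2$. The flats which
contribute are as follows (cf.\ \cite[App.~C]{OT}).
$$
\begin{array}{c|cccccccc}
W_Y&A_1^2&A_2&B_2&A_1*A_2&A_3&B_3&G(4,4,3)&G_{29}\\ \hline
\text{number}&120&160&30&160&160&40&20&1\\
\dim Y&2&2&2&1&1&1&1&0\\
\bh_Y&4&9&16&18&64&216&512&20^4\\
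M_{A_1^2}(Y)&1&0&0&2&3/4&2/3&0&6/5\\
M_{A_2}(Y)&0&2/3&0&2/3&3/2&2/3&3/2&12/5\\
M_{B_2}(Y)&0&0&1/2&0&0&2/3&3/8&3/5
\end{array}
$$
Theorem~\ref{thm:I} gives
\begin{gather*}
N(A_2,A_2)=20,\qquad N(A_1^2,A_2)=10,\qquad N(A_1^2,B_2)=N(A_2,B_2)=5,\\
N(A_1^2,A_1^2)=N(B_2,B_2)=0 .
\end{gather*}
As a check, splitting both factors into reflections produces $500=4!\,20^4/7680$
factorisations, as it must.

\subsection*{\sc Case $G_{37}=E_8$}
We take $k=4$, the most laborious case in \cite[Sec.~6]{KMcsp}. Here $h=30$,
$b=2$ and $\dim E=4$, and $W(4)=G_{31}$ has order $46080$. Let $T_0=\{V\}$. For
four reflections, \eqref{eq:refl} gives $60^4\cdot4!/46080=6750$.

Next let $d=1$, and let $T_1$ be $D_4$ or $A_4$. The only $Y\in\cF_E$ which
contribute are $30$ planes with $W_Y=D_4$, $60$ lines with $W_Y=D_6$, and the
origin. The corresponding values of $\bh_Y(E\cap Y^\perp)$ are $6^2$, $10^3$ and
$30^4$. The groups $D_6$ and $E_8$ have $15$ and $3150$ flats of type $D_4$, and
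$96$ and $24192$ flats of type $A_4$. Theorem~\ref{thm:II} yields
\begin{align*}
46080\,N^{(4)}(T_0;D_4)&=30\cdot30^2\cdot6^2\cdot\tfrac{192}{6^4}
-60\cdot30\cdot10^3\cdot\tfrac{15\cdot192}{10^4}+3150\cdot192,\\
46080\,N^{(4)}(T_0;A_4)&=-60\cdot30\cdot10^3\cdot\tfrac{96\cdot120}{10^4}
+24192\cdot120 .
\end{align*}
Thus $N^{(4)}(T_0;D_4)=5$ and $N^{(4)}(T_0;A_4)=18$. The values $6750$, $5$ and
$18$ agree with those obtained in \cite{KMcsp} from a computer search.

\end{document}
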